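\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defs}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Tcyl}{\mathcal{T}^{\mathrm{cyl}}}
\newcommand{\Pwsss}{\mathcal{P}_{\mathrm{wsss}}}
\newcommand{\Pinv}{\mathcal{P}_{\mathrm{inv}}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\dual}[1]{\langle{#1}\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of the optimal minimax bounds]{A direct proof of the optimal minimax bounds for time and ensemble averages of the Navier-Stokes equations}
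\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{76D05, 76D06, 35Q30, 37L99}
\keywords{Navier-Stokes equations, auxiliary functionals, time averages, ensemble averages, stationary statistical solutions}

\begin{abstract}
Mean quantities of an evolution equation can be bounded with the help of auxiliary functionals, without solving the equation. Rosa and Temam proved that the best bound given by cylindrical functionals is exact for weak stationary statistical solutions carried by a compact set, and for time averages of the two-dimensional Navier-Stokes equations. Their proof combines Sion's minimax theorem, the ergodic theorem, and a theorem of Foias on the invariance of statistical solutions. We give an elementary proof that uses none of the three. One convolution shows that a bound which holds for approximate solutions is certified by a cylindrical functional. Peano's compactness argument then produces a solution that attains the best bound. The formulas for ensemble averages and for time averages both follow from the existence of this solution.
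\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the optimal minimax formula of Rosa and Temam \cite{RT} for mean quantities of infinite-dimensional evolution equations, among them the incompressible Navier-Stokes equations.

Suppose that a solution of $u_t=F(u)$ stays in a compact set $K$, and that we want to bound the mean of a quantity $\phi$. If $\Psi$ is bounded and differentiable, then $\dual{F(u),\Psi'(u)}$ is the time derivative of $\Psi(u(t))$ and has mean zero. Hence
\begin{equation}
\label{introbound}
\limsup_{T\to\infty}\frac1T\int_0^T\phi(u(t))\,\rmd t\leq\beta:=\inf_\Psi\max_{a\in K}\left\{\phi(a)+\dual{F(a),\Psi'(a)}\right\}.
\end{equation}
The use of this bound in fluid mechanics is reviewed in \cite{CGHP}. For ordinary differential equations, Tobasco, Goluskin and Doering \cite{TGD} showed that some solution attains it.

Rosa and Temam treated infinite dimensions, with $\Psi$ a function of finitely many linear coordinates. They proved that $\beta$ is the largest mean of $\phi$ over the weak stationary statistical solutions carried by $K$ \cite[Theorem 4.1]{RT}. For a dissipative semigroup that leaves these measures invariant, $\beta$ is also the largest time average \cite[Theorem 5.1]{RT}. They deduced the formula for time averages of the two-dimensional Navier-Stokes equations, and for ensemble averages in dimension three \cite[Theorems 6.1 and 6.2]{RT}.

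The proofs in \cite{TGD,RT} have three stages. Sion's minimax theorem yields an optimal measure, this measure is shown to be invariant, and the ergodic theorem extracts an optimal orbit from it. The first stage can be shortened by a standard Hahn-Banach argument (see Remark \ref{rmkHB}). The real difficulty in infinite dimensions is the second. For the two-dimensional Navier-Stokes equations, \cite{RT} obtains it from a theorem of Foias \cite[Proposition 6.2]{Foias}, after two approximation arguments that reconcile different classes of test functionals. Other ways to identify solutions of the Liouville equation are the superposition principle \cite[Theorem 7.1]{AT} (see also \cite{AL}) and, for quasi-dissipative equations, Wasserstein estimates \cite{CHMS}. These also take substantial work.

We avoid all three stages by finding the optimal solution first. Fix $c<\beta$, and consider step functions with values in $K$ that solve the first $n$ coordinates of the equation to within $1/n$. Let $h(x)$ be the supremum of $\int(\phi-c)\,\rmd t$ over those that start from $x\in\RR^n$. If $h$ were bounded, a mollification of $h$ would be an auxiliary functional showing that $\beta\leq c$. So there are arbitrarily long approximate solutions along which the mean of $\phi$ is at least $c$, and a limit of them is an optimal solution. No flow is ever differentiated, and none needs to exist.

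The ingredients have well-known precedents. For maps, the minimax formula was proved by Furstenberg and Kifer with the Hahn-Banach theorem \cite[Lemma 1.3]{FK}, and directly by Conze and Guivarc'h; see \cite[Section 1]{Bochi}. The function $h$ is a variant of Ma\~n\'e's action potential. The closest earlier argument we know is that of Contreras, Iturriaga, Paternain and Paternain \cite{CIPP}, who prove an inf-max formula for Lagrangian systems by smoothing such a potential. Enlarging the dynamics slightly to make room for a convolution is familiar from Krylov's ``shaking of the coefficients'' \cite{Krylov} and from converse Lyapunov theory \cite{CLS,BS}. Orbits all of whose partial averages are large appear in a lemma of Peres \cite{Peres}. Our contribution is to carry out this construction in finitely many coordinates, where it yields cylindrical functionals for any continuous $F$.

In summary:
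\begin{enumerate}
\item We construct a solution whose average over every interval $[0,T]$ is at least $\beta$ (Proposition \ref{propmain}).
\item We deduce the formula for weak stationary statistical solutions, together with one for individual solutions (Theorem \ref{thmmain}).
\item We deduce the formula for semigroups, both under the invariance hypothesis of \cite{RT} and under uniqueness of solutions (Theorem \ref{thmsemigroup}).
\item We recover the optimality results for the Navier-Stokes equations (Theorems \ref{thm2d} and \ref{thm3d}). In dimension two, the classical uniqueness theorem takes the place of the theorem of Foias.
\end{enumerate}
These four theorems have the same numbers as their counterparts in \cite{RT}. No result of that paper is used.

\section{Mathematical framework}

The setting is that of \cite{RT}. Let $W$ be a Banach space, $X$ a Hausdorff space continuously included in $W'$, and $F:X\to W'$ a Borel map. We write $\dual{\cdot,\cdot}$ for the pairing of $W'$ with $W$, and study the equation
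\begin{equation}
\label{eq}
\frac{\rmd u}{\rmd t}=F(u).
\end{equation}
Until the end of Section \ref{secmain}, $K$ is a nonempty compact metrizable subset of $X$ on which $F$ is continuous.

\subsection{Solutions and weak stationary statistical solutions}

The class $\Tcyl$ of \textbf{cylindrical test functionals} consists of the maps
\[
\Psi(a)=\psi(\dual{a,z_1},\ldots,\dual{a,z_m}),\qquad m\in\NN,\quad z_j\in W,\quad \psi\in\Ccal^1_c(\RR^m).
\]
For such a map we set
\[
L\Psi(a)=\dual{F(a),\Psi'(a)}=\sum_{j=1}^m\partial_j\psi(\dual{a,z_1},\ldots,\dual{a,z_m})\,\dual{F(a),z_j}.
\]
This function is continuous on $K$. Given $\phi\in\Ccal(K)$, the \textbf{minimax bound} is
\[
\beta(K)=\inf_{\Psi\in\Tcyl}\max_{a\in K}\left\{\phi(a)+L\Psi(a)\right\}\in[-\infty,\infty).
\]

\begin{defs}
The set $\Pwsss(K)$ of \textbf{weak stationary statistical solutions} carried by $K$ consists of the Borel probability measures $\mu$ on $K$ such that $\int_K L\Psi\,\rmd\mu=0$ for all $\Psi\in\Tcyl$.
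\end{defs}

\begin{defs}
The set $\Ucal(K)$ of \textbf{solutions in} $K$ consists of the continuous maps $u:[0,\infty)\to K$ such that
\begin{equation}
\label{weakform}
\dual{u(t)-u(0),w}=\int_0^t\dual{F(u(s)),w}\,\rmd s,\qquad \forall t\geq0,\ \forall w\in W.
\end{equation}
\end{defs}

For $u\in\Ucal(K)$, the chain rule in $\RR^m$ gives
\begin{equation}
\label{chain}
\left|\frac1T\int_0^TL\Psi(u(t))\,\rmd t\right|=\frac{|\Psi(u(T))-\Psi(u(0))|}{T}\leq\frac{2\|\Psi\|_\infty}{T},
\end{equation}
and therefore
\begin{equation}
\label{easy}
\frac1T\int_0^T\phi(u(t))\,\rmd t\leq\max_K\{\phi+L\Psi\}+\frac{2\|\Psi\|_\infty}{T}.
\end{equation}

\subsection{Continuous semigroups}
\label{subsecsemigroups}

A \textbf{continuous semigroup associated with} \eqref{eq} is a continuous map $(t,a)\mapsto S(t)a$ from $[0,\infty)\times X$ to $X$ such that $S(0)$ is the identity, $S(t+s)=S(t)S(s)$, and every orbit $u(t)=S(t)a$ satisfies \eqref{weakform}.

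A set $B$ is \textbf{positively invariant} if $S(t)B\subset B$ for all $t\geq 0$. A set $A$ \textbf{attracts the points of} $B$ if every orbit starting in $B$ eventually remains in any given open set containing $A$. We write $\Pinv(K)$ for the Borel probability measures carried by $K$ that are preserved by every $S(t)$.

\section{Mathematical background}

We need two classical compactness arguments, and prove them in the form in which they are used.

\subsection{Approximate solutions}

Each $w\in W$ defines a pair $(\dual{\cdot,w},\dual{F(\cdot),w})$ in the separable space $\Ccal(K)\times\Ccal(K)$. Fix $w_1,w_2,\ldots\in W$ whose pairs are dense among all such pairs. (If $W$ is separable, any dense sequence will do.) Then \eqref{weakform} needs to be checked only for the $w_j$. Moreover, the $w_j$ separate the points of $K$, so $a\mapsto(\dual{a,w_j})_{j\in\NN}$ is a homeomorphism of $K$ onto a closed subset of $\RR^\NN$. For $a\in W'$, put
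\[
\pi_na=(\dual{a,w_1},\ldots,\dual{a,w_n})\in\RR^n.
\]

\begin{defs}
An \textbf{$n$-path from} $x\in\RR^n$, of duration $T\in[0,\infty)$, is a step function $v:[0,T)\to K$ such that
\begin{equation}
\label{path}
\sup_{0\leq t<T}\left|x+\int_0^t\pi_nF(v(s))\,\rmd s-\pi_nv(t)\right|<\frac1n.
\end{equation}
The empty function, with $T=0$, is an $n$-path from every $x$.
\end{defs}

The next lemma is the compactness step in Peano's existence theorem.

\begin{lem}
\label{lempeano}
For each $n$, let $v_n$ be an $n$-path of duration $T_n$, where $T_n\to\infty$. Then a subsequence converges, at every $t\geq0$, to some $u\in\Ucal(K)$.
\end{lem}

\begin{proof}
By \eqref{path}, for $j\leq n$ and $0\leq s\leq t<T_n$,
\begin{equation}
\label{almost}
\left|\dual{v_n(t)-v_n(s),w_j}-\int_s^t\dual{F(v_n(r)),w_j}\,\rmd r\right|\leq\frac2n.
\end{equation}
Hence $|\dual{v_n(t)-v_n(s),w_j}|\leq M_j(t-s)+2/n$, where $M_j=\max_K|\dual{F,w_j}|$. Take a subsequence that converges in $K$ at all rational times. By the last inequality, each coordinate $\dual{v_n(t),w_j}$ then converges at all times, and its limit is Lipschitz in $t$. So $v_n$ converges pointwise to a continuous map $u:[0,\infty)\to K$. Bounded convergence in \eqref{almost} gives \eqref{weakform} for every $w_j$.
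\end{proof}

\subsection{Limit sets}

The second lemma is needed only in Section \ref{secsemigroup}. As usual, the limit set of a point under a continuous semigroup is $\omega(u_0)=\bigcap_{s\geq0}\overline{\{S(r)u_0;\ r\geq s\}}$.

\begin{lem}
\label{lemomega}
Let $B$ be closed and positively invariant, let $K$ attract the points of $B$, and let $u_0\in B$. Then $\omega(u_0)$ is a nonempty positively invariant subset of $B\cap K$, and
\[
\limsup_{s\to\infty}g(S(s)u_0)\leq\sup_{\omega(u_0)}g,\qquad\forall g\in\Ccal_b(B).
\]
\end{lem}

\begin{proof}
The set $\omega(u_0)$ lies in $B$ and is positively invariant by continuity. It lies in $K$, because $K$ and any point outside $K$ have disjoint neighborhoods.

Let $c<\limsup_{s\to\infty}g(S(s)u_0)$, and let $C_s$ be the closure of the set of points $S(r)u_0$ with $r\geq s$ and $g(S(r)u_0)\geq c$. Each $C_s$ meets $K$, since otherwise the orbit would eventually remain in $X\setminus C_s$. The sets $C_s$ decrease and $K$ is compact, so they have a common point $a$. Then $a\in\omega(u_0)$ and $g(a)\geq c$.
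\end{proof}

\section{Optimal minimax estimate for solutions and weak stationary statistical solutions}
\label{secmain}

In this section no semigroup is assumed. We fix $\phi\in\Ccal(K)$ and write $\beta=\beta(K)$. All the optimality statements of the paper come from the following result.

\begin{prop}
\label{propmain}
If $\beta>-\infty$, then there exists $u^*\in\Ucal(K)$ such that
\begin{equation}
\label{optimal}
\frac1T\int_0^T\phi(u^*(t))\,\rmd t\geq\beta,\qquad\forall T>0.
\end{equation}
\end{prop}

\begin{proof}
Fix $n\in\NN$ and put $c=\beta-1/n$. Define the \emph{gain} of an $n$-path $v$ of duration $T$ as $\int_0^T(\phi(v(t))-c)\,\rmd t$.

\smallskip
\noindent\textbf{Step 1. The gains are not bounded above.}

Suppose they are, and let $h(x)$ be the supremum of the gains of the $n$-paths from $x$. Then $h$ is bounded and nonnegative. It vanishes outside the $1/n$-neighborhood of $\pi_nK$, where only the empty path is available. It is lower semicontinuous, hence Borel, because \eqref{path} is an open condition on $x$.

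Let $a\in K$, and let $x\in\RR^n$ and $\tau>0$ satisfy
\[
|x-\pi_na|\leq\frac1{2n},\qquad \tau|\pi_nF(a)|<\frac1{2n}.
\]
If we stay at $a$ for a time $\tau$ and then follow any $n$-path from $x+\tau\pi_nF(a)$, we obtain an $n$-path from $x$. Hence
\begin{equation}
\label{dpp}
h(x)\geq\tau(\phi(a)-c)+h(x+\tau\pi_nF(a)).
\end{equation}
Let $\rho$ be a smooth probability density on $\RR^n$ supported in $\{|y|\leq1/(2n)\}$, and set $\psi=h*\rho\in\Ccal_c^\infty(\RR^n)$. Take $x=\pi_na-y$ in \eqref{dpp} and integrate against $\rho(y)\,\rmd y$. This gives
\[
\psi(\pi_na)\geq\tau(\phi(a)-c)+\psi(\pi_na+\tau\pi_nF(a)).
\]
Dividing by $\tau$ and letting $\tau\to0$, we find
\[
\phi(a)+\nabla\psi(\pi_na)\cdot\pi_nF(a)\leq c.
\]
Thus $\Psi=\psi\circ\pi_n\in\Tcyl$ satisfies $\phi+L\Psi\leq c<\beta$ on $K$. This contradicts the definition of $\beta$.

\smallskip
\noindent\textbf{Step 2. Passage to the limit.}

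By Step 1, some $n$-path $v$, of duration $T$ say, has gain at least $n$. Let $s$ minimize $G(t)=\int_0^t(\phi(v(r))-c)\,\rmd r$ on $[0,T]$. Then $v_n=v(s+\cdot)$ is an $n$-path of duration $T_n=T-s$, and the choice of $s$ gives
\begin{equation}
\label{partial}
\frac1t\int_0^t\phi(v_n(r))\,\rmd r\geq\beta-\frac1n,\qquad 0<t\leq T_n.
\end{equation}
Since $G(s)\leq G(0)=0$, we also have
\[
n\leq G(T)-G(s)\leq T_n\,(\|\phi\|_\infty+|\beta|+1),
\]
so $T_n\to\infty$. By Lemma \ref{lempeano}, a subsequence of $(v_n)$ converges pointwise to some $u^*\in\Ucal(K)$. Bounded convergence in \eqref{partial} yields \eqref{optimal}.
\end{proof}

We can now prove the main theorem. Its first equality is \cite[Theorem 4.1]{RT}.

\begin{thm}
\label{thmmain}
Let $K\subset X$ be compact and metrizable, let $F$ be continuous on $K$, and let $\phi\in\Ccal(K)$. If one of the sets $\Pwsss(K)$ and $\Ucal(K)$ is nonempty, then so is the other, and
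\begin{equation}
\label{formula}
\begin{aligned}
\max_{\mu\in\Pwsss(K)}\int_K\phi\,\rmd\mu
&=\inf_{\Psi\in\Tcyl}\max_{a\in K}\left\{\phi(a)+\dual{F(a),\Psi'(a)}\right\}\\
&=\max_{u\in\Ucal(K)}\limsup_{T\to\infty}\frac1T\int_0^T\phi(u(t))\,\rmd t.
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
For $\mu\in\Pwsss(K)$ and $\Psi\in\Tcyl$, we have $\int\phi\,\rmd\mu=\int(\phi+L\Psi)\,\rmd\mu\leq\max_K\{\phi+L\Psi\}$. So every ensemble average in \eqref{formula} is at most $\beta$. By \eqref{easy}, so is every limiting time average. In particular $\beta>-\infty$, and the solution $u^*$ of Proposition \ref{propmain} attains $\beta$.

Following Krylov and Bogolyubov \cite{KB}, let $\mu^*$ be a weak-star limit point of the probability measures $\frac1N\int_0^N\delta_{u^*(t)}\,\rmd t$, $N\in\NN$, on the compact metrizable space $K$. Then $\mu^*\in\Pwsss(K)$ by \eqref{chain}, and $\int\phi\,\rmd\mu^*\geq\beta$ by \eqref{optimal}.
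\end{proof}

\begin{rmk}
\label{rmkHB}
If only the first equality in \eqref{formula} is wanted, the Hahn-Banach argument used for maps in \cite{FK} adapts to give an even shorter proof. The set $E=\{L\Psi|_K;\ \Psi\in\Tcyl\}$ is a linear subspace of $\Ccal(K)$: to add two functionals, join their lists of coordinates and multiply the sum by a cutoff equal to $1$ near the image of $K$. Put
\[
p(f)=\inf_{g\in E}\max_K\{f+g\},\qquad f\in\Ccal(K).
\]
Then $p(f)\geq\int f\,\rmd\mu$ for every $\mu\in\Pwsss(K)$. So $p$ is finite and sublinear when $\Pwsss(K)$ is nonempty, and there is a linear functional $\ell\leq p$ with $\ell(\phi)=p(\phi)=\beta$. Since $\ell(f)\leq\max_K f$ for all $f$, the functional $\ell$ is a probability measure. Since $\ell\leq0$ on the subspace $E$, it vanishes there. Hence $\ell\in\Pwsss(K)$ attains $\beta$.

This argument gives only a measure, so it leaves the second and third stages of \cite{RT} in place. It is Proposition \ref{propmain} that removes them.
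\end{rmk}

\section{Optimal minimax estimate for continuous semigroups}
\label{secsemigroup}

Let $\{S(t)\}_{t\geq0}$ be a continuous semigroup associated with \eqref{eq}. Case (b) below contains \cite[Theorem 5.1]{RT}, where $B$ is also required to be a normal space. Case (a) is the one we use for the Navier-Stokes equations.

\begin{thm}
\label{thmsemigroup}
Let $B\subset X$ be nonempty, closed and positively invariant. Let $K$ be a compact metrizable set that attracts the points of $B$ and on which $F$ is continuous. Let $\phi\in\Ccal_b(B)$. Then \eqref{formula} holds with $B\cap K$ in place of $K$. Assume in addition that
\begin{enumerate}
\item[(a)] every $u\in\Ucal(B\cap K)$ satisfies $u(t)=S(t)u(0)$ for all $t\geq0$, or
\item[(b)] $\Pwsss(B\cap K)\subset\Pinv(B\cap K)$.
\end{enumerate}
Then
\begin{multline}
\label{formulasemigroup}
\max_{u_0\in B}\limsup_{T\to\infty}\frac1T\int_0^T\phi(S(t)u_0)\,\rmd t\\
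=\inf_{\Psi\in\Tcyl}\max_{a\in B\cap K}\left\{\phi(a)+\dual{F(a),\Psi'(a)}\right\}.
\end{multline}
\end{thm}

\begin{proof}
Let $u_0\in B$. By Lemma \ref{lemomega}, the set $\omega(u_0)$ is nonempty and the orbits of its points belong to $\Ucal(B\cap K)$. So Theorem \ref{thmmain} applies to $B\cap K$. Write $\beta=\beta(B\cap K)$ and
\[
g_T(a)=\frac1T\int_0^T\phi(S(t)a)\,\rmd t.
\]
Since the semigroup is jointly continuous and $[0,T]$ is compact, $g_T\in\Ccal_b(B)$.

\smallskip
\noindent\textbf{Step 1. No orbit exceeds $\beta$.}

Fix $\tau>0$ and $\Psi\in\Tcyl$. The averages of $\phi(S(s)u_0)$ and of $g_\tau(S(s)u_0)$ over $s\in[0,T]$ differ by at most $2\tau\|\phi\|_\infty/T$. Hence, by Lemma \ref{lemomega} and \eqref{easy},
\[
\limsup_{T\to\infty}g_T(u_0)\leq\sup_{\omega(u_0)}g_\tau\leq\max_{B\cap K}\{\phi+L\Psi\}+\frac{2\|\Psi\|_\infty}{\tau}.
\]
Let $\tau\to\infty$ and take the infimum over $\Psi$.

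\smallskip
\noindent\textbf{Step 2. Some orbit attains $\beta$.}

Let $u^*$ and $\mu^*$ be maximizers given by Theorem \ref{thmmain}. In case (a), take $u_0=u^*(0)$. In case (b), the measure $\mu^*$ is invariant, so $\int g_N\,\rmd\mu^*=\int\phi\,\rmd\mu^*=\beta$ for all $N\in\NN$, by Fubini's theorem. As the $g_N$ are uniformly bounded, Fatou's lemma gives $\int\limsup_Ng_N\,\rmd\mu^*\geq\beta$. So $\limsup_Ng_N(u_0)\geq\beta$ for some $u_0\in B\cap K$.
\end{proof}

\begin{rmk}
In either case, $\beta$ is also the maximum of $\int\phi\,\rmd\mu$ over $\Pinv(B\cap K)$. Indeed, Step 1 and the argument with Fatou's lemma show that no such measure exceeds $\beta$. In case (a), the measure $\mu^*$ is invariant because it is a limit of time averages along an orbit.
\end{rmk}

\section{The Navier-Stokes equations}

On a smooth bounded domain $\Omega\subset\RR^d$, with $d=2$ or $3$ and $\nu>0$, consider
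\[
\partial_t\bfu-\nu\Delta\bfu+(\bfu\cdot\nabla)\bfu+\nabla p=\bff,\qquad\nabla\cdot\bfu=0,\qquad\bfu|_{\partial\Omega}=0.
\]
Let $H$ and $V$ be the closures in $L^2(\Omega)^d$ and $H_0^1(\Omega)^d$ of the smooth, compactly supported, divergence-free fields. Let $A$ be the Stokes operator, and let $\bff\in V'$. As in \cite{RT}, take $X=H$ and $W=D(A)\cap W^{1,\infty}(\Omega)^d$. The space $W$ is dense in $V$ and in $H$, so $H\subset W'$. The equations take the form \eqref{eq}, with
\[
\dual{F(\bfu),\bfw}=\dual{\bff,\bfw}-\nu\int_\Omega\bfu\cdot A\bfw\,\rmd x+\int_\Omega((\bfu\cdot\nabla)\bfw)\cdot\bfu\,\rmd x.
\]
This expression shows that $F:H\to W'$ is continuous. Since $V\subset L^4(\Omega)^d$, the map $F$ also takes bounded sets of $V$ to bounded sets of $V'$.

\subsection{The two-dimensional case}

We use the classical well-posedness theorem \cite[Chapter III, Theorems 3.1 and 3.2]{TemamNS}, \cite[Section III.2]{TemamDS}. For $d=2$ and each $\bfu_0\in H$, there is exactly one
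\[
\bfu\in\Ccal([0,\infty);H)\cap L^2_{\mathrm{loc}}([0,\infty);V)
\]
with $\bfu(0)=\bfu_0$ that satisfies \eqref{weakform} for all test functions in $V$. The maps $S(t)\bfu_0=\bfu(t)$ form a continuous semigroup on $H$.

\begin{thm}
\label{thm2d}
Let $d=2$. Let $B\subset H$ be nonempty, closed and positively invariant. Let $K$ be bounded in $V$, closed in $H$, and attract the points of $B$. Then \eqref{formulasemigroup} holds for every $\phi\in\Ccal_b(B)$.
\end{thm}

\begin{proof}
By Rellich's theorem, $K$ is compact in $H$. Any $\bfu\in\Ucal(B\cap K)$ is continuous in $H$ and bounded in $V$, so $F(\bfu)$ is bounded in $V'$. By density, \eqref{weakform} extends from $W$ to $V$. Uniqueness then gives $\bfu(t)=S(t)\bfu(0)$. This is condition (a) of Theorem \ref{thmsemigroup}.
\end{proof}

\begin{rmk}
One may take $B=H$ and any closed absorbing ball of $V$ for $K$, which gives \cite[Corollary 6.1]{RT}. If $K$ is not closed in $H$, the formula holds with a supremum over $B\cap K$. To see this, apply the theorem to the closure $K_0$ of $B\cap K$ in $H$. It attracts the points of $B$, because $O\cup(H\setminus B)$ is a neighborhood of $K$ for every open $O\supset K_0$.
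\end{rmk}

\subsection{The three-dimensional case}

Theorem \ref{thmmain} does not require a semigroup, and compact subsets of $H$ are metrizable. It therefore gives the following result, which contains \cite[Theorem 6.2]{RT}.

\begin{thm}
\label{thm3d}
Let $d=3$, and let $K$ be a compact subset of $H$ with $\Pwsss(K)$ nonempty. Then \eqref{formula} holds for every $\phi\in\Ccal(K)$.
\end{thm}

\begin{rmk}
The optimal solution $\bfu^*$ is continuous in $H$ and solves the equations in the sense of \eqref{weakform}. If $K$ is bounded in $V$, then $\bfu^*$ is bounded in $V$ and $\partial_t\bfu^*$ is bounded in $V'$, so $\bfu^*$ satisfies the energy equality and is a Leray-Hopf solution. For a general $K$ we do not claim this. Nor do we address whether the further upper bounds of \cite[Theorems 6.3 and 6.4]{RT}, for Foias-Prodi statistical solutions and Leray-Hopf solutions on noncompact sets, are optimal.
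\end{rmk}

\end{document}
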